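\documentclass[aps,pra,10pt,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{identity}{Identity}
\newtheorem{prop}{Proposition}
\newcommand{\e}{{\rm e}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\id}{\mathds{1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\arm}{\mathsf{arm}}
\newcommand{\lnk}{\mathsf{link}}
\newcommand{\bx}{\mathsf{box}}
\newcommand{\Open}{\mathsf{Open}}
\newcommand{\Close}{\mathsf{Close}}
\newcommand{\Center}{\mathsf{Center}}
\newcommand{\Run}{\mathsf{Run}}

\begin{document}

\title{Time-dependent Hamiltonian simulation with additive gate cost\\by graded permutation expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a quantum algorithm for time-dependent Hamiltonian simulation in which time and precision enter the gate count additively. For an interaction-picture Hamiltonian that is a sum of oscillating Pauli terms, with total size $\sigma$ and integrated strength $\tau$, the algorithm reaches error $\epsilon$ with $\Oh(\sigma\tau)+\sigma\,\Ot(\log(1/\epsilon))$ Clifford+$T$ gates, where $\Ot$ hides only powers of $\log\log(1/\epsilon)$. This count includes all arithmetic and does not depend on the frequencies. For these Hamiltonians it removes the precision factor that multiplies $\tau$ in the permutation-expansion algorithm of Chen, Kalev and Hen, as well as the logarithmic gate overhead of the recent query-optimal algorithms. We regroup the Dyson series so that the terms of weight $2^{-\ell}$ need only about $\ell$ bits of time resolution and arithmetic, and we run the time steps in a pipeline that executes expensive terms rarely. The method extends to growing and decaying interactions and to coefficients with efficiently computable integrals. A counting argument shows that the precision term is nearly optimal for a finite gate set.
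\end{abstract}

\maketitle

\section{Introduction}

Quantum computers were first proposed as a means of following the dynamics of quantum systems~\cite{Feynman,Lloyd}. In pulse control, Floquet engineering and quantum annealing the Hamiltonian changes in time, sometimes much faster than the state it drives. Ideally, the cost of simulating such a system would be set by the strength of its interactions, with little extra charge for fast driving or high accuracy.

Product formulas of fixed order have a cost polynomial in the inverse error $1/\epsilon$~\cite{Wiebe,Poulin}. The linear combination of unitaries (LCU) technique~\cite{LCU}, applied to the Dyson series~\cite{KSB,LowWiebe}, makes this dependence logarithmic, and a rescaling of time gives $L^1$-norm scaling~\cite{L1}. Chen, Kalev and Hen~\cite{CKH} expanded the interaction in generalized permutations and evaluated the Dyson integrals as divided differences. Their gate count is
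\begin{equation}
\Oh\big(\tau_d\,[Q^2+QM(k_{od}+\log M)+QMKC_{\rm el}]\big),\qquad Q=\Oh\!\left(\frac{\log(\tau_d/\epsilon)}{\log\log(\tau_d/\epsilon)}\right), \label{ckh}
\end{equation}
plus the cost of one diagonal unitary. Here $\tau_d$ is a discretized form of the integrated interaction strength $\tau$, there are $M$ permutations of locality $k_{od}$ with $K$ exponentials each, and $C_{\rm el}$ is the cost of obtaining a matrix element. No frequency appears in Eq.~(\ref{ckh}), although the bound does not track the number of bits used in arithmetic and rotations. A later variant~\cite{KalevHen} avoids computing divided differences, at a cost logarithmic in the energy differences.

The query complexity of the problem has since been settled. Floquet methods give additive or nearly additive query counts for periodic and for slow analytic Hamiltonians~\cite{Mizuta,ZLA}. For any Hamiltonian with block-encoding normalization $\alpha$ and Lipschitz constant $\beta$, Ref.~\cite{CGWZ} attains the optimal number of queries, $n_q=\Oh(\alpha T+\log(1/\epsilon)/\log(\e+\log(1/\epsilon)/\alpha T))$. The best implementations we know of~\cite{CGJLWZ,GaoJi} use, on top of the queries,
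\begin{equation}
\Oh\big(n_q\,[\,n_a+\log(1+T(\alpha+\beta T)/\epsilon)\,]\big) \label{sota}
\end{equation}
arbitrary one- and two-qubit gates, where $n_a$ is the number of block-encoding ancillas. Reference~\cite{CGJLWZ} asks whether this logarithm can be removed. It is present before compilation to a finite gate set, so the recent adaptive compilation with constant overhead~\cite{Compile} does not affect it.

In both bounds the evolution time is multiplied by a factor that grows with the precision. The reason is that every step is carried out to the full final accuracy, whether in the order of the series, the resolution of the time register or the evaluation of the coefficients.

In this paper we show that full accuracy is needed only rarely. For sums of oscillating Pauli terms of total size $\sigma$, we construct a unitary Clifford+$T$ circuit with
\begin{equation}
\Oh(\sigma\tau)+\sigma\,\Ot(\log(1/\epsilon)) \label{headline}
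\end{equation}
gates, where $\Ot(n)$ means $\Oh(n\log^c(2n))$ for a constant $c$. No oracle is assumed, and the constants do not depend on the frequencies. Over a long evolution, the cost per unit of $\tau$ is thus a constant multiple of the cost of applying each term once.

Several of the ingredients come from earlier work. Splitting the input amplitude into many parts that pass through one device, and calling different subroutines at different rates, is the transducer method of Belovs, Jeffery and Yolcu~\cite{BJY}. It was brought to Hamiltonian simulation in Ref.~\cite{CGWZ} and to LCU with unequal costs in Ref.~\cite{AnLCU}. Low~\cite{LowMQSP} describes unequal query rates by delays in an analytic transfer function, as we do. Averaging a Hamiltonian over short intervals to avoid its derivative goes back to Refs.~\cite{Poulin,qHOP}. Telescoping over accuracies is the idea of multilevel Monte Carlo~\cite{Giles}, and our nested schedules resemble oblivious Turing machine simulations~\cite{PF}. We add an exact expansion of a time step whose terms have quasi-linear, frequency-independent circuits, and a pipeline in which the time register and the coefficients cost only a constant factor on average.

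Section~\ref{sec:expansion} derives the expansion. Section~\ref{sec:algorithm} states the main theorem, presents the algorithm and its cost, and treats general time dependence. Section~\ref{sec:static} discusses the time-independent case and lower bounds, and Sec.~\ref{sec:conc} concludes. The circuits are constructed in the appendices.

\section{Graded permutation expansion of a time step}\label{sec:expansion}

Throughout, circuits consist of Clifford+$T$ gates on arbitrary qubits, without measurements. The classical work of writing down a circuit is not counted. A circuit $\V$ \emph{block-encodes} $B$ if $\langle0|\V|0\rangle=B$, where $|0\rangle$ is the all-zero state of its ancillas. It \emph{implements $U$ with error $\epsilon$} if $\|\V|0\rangle|\psi\rangle-|0\rangle U|\psi\rangle\|\le\epsilon$ for all unit vectors $|\psi\rangle$. We take $\epsilon\le1/4$, and $\log$ has base two.

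We use three standard facts. Toffoli gates and controlled Clifford+$T$ gates have exact circuits of constant size, given one clean ancilla~\cite{GS}. A Boolean circuit can be computed and uncomputed reversibly with constant-factor overhead~\cite{Bennett}. A multitape Turing machine running for $t$ steps is simulated by a Boolean circuit of size $\Oh(t\log t)$~\cite{PF}.

Consider one time step, rescaled to $u\in[0,1]$. Its evolution operator is $U=\mathcal{T}\exp[\int_0^1G(u)du]$, with an anti-Hermitian generator
\begin{equation}
G(u)=\frac1{64}\sum_{m=1}^S w_mW_m\sum_z f_m(z,u)\,|z\rangle\langle z|,\qquad |f_m(z,u)|\le1 . \label{gen}
\end{equation}
Here $|z\rangle$ runs over the computational basis and the $W_m$ are Pauli strings, which are permutations up to phases. The weights satisfy $w_m\ge0$ and $\sum_mw_m\le1$. The $f_m$ need only be measurable in $u$.

An \emph{interval of depth $d$} is the set of points of $[0,1]$ with given first $d$ digits in base four. Let $\bar f_m(z,I)$ and $\bar G(I)$ denote averages over such an interval $I$. Fix approximations
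\begin{equation}
f_m^{(b)}(z,I)\in4^{-b}\,\mathbb{Z}[i],\qquad |f_m^{(b)}-\bar f_m|\le4^{-b},\qquad f_m^{(0)}=0 . \label{approx}
\end{equation}
The ``digits'' $g_m^{(b)}=4^b(f_m^{(b)}-f_m^{(b-1)})$ are Gaussian integers of modulus at most $5$, and $\bar f_m=\sum_{b\ge1}4^{-b}g_m^{(b)}$. Hence
\begin{equation}
\bar G(I)=\sum_{b\ge1}4^{-b-1}X(I,b),\qquad X(I,b)=\frac1{16}\sum_m w_mW_m\sum_z g_m^{(b)}(z,I)\,|z\rangle\langle z| , \label{digits}
\end{equation}
where $\|X(I,b)\|\le1$.

Let $\mathbf{c}=(b_1,s_1,b_2,\ldots,s_{q-1},b_q)$ be a sequence of positive integers of odd length, with sum $|\mathbf{c}|$. Put $s_0=s_q=0$ and $d_i=\max(s_{i-1},s_i)$. Draw random intervals $I_i$ of depth $d_i$ as follows. The digits of $I_1$ are uniform. The interval $I_{i+1}$ copies its first $s_i-1$ digits from $I_i$, and its other digits are drawn afresh. Let $\chi=1$ if digit $s_i$ of $I_{i+1}$ exceeds digit $s_i$ of $I_i$ for every $i<q$, and $\chi=0$ otherwise. Define the contraction
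\begin{equation}
Y_{\mathbf{c}}=\mathbb{E}\big[\chi\,X(I_q,b_q)\cdots X(I_1,b_1)\big]. \label{Y}
\end{equation}

\begin{identity}\label{id:graded}
The evolution operator is given by the absolutely convergent series
\begin{equation}
U=\id+\sum_{\mathbf{c}}4^{-|\mathbf{c}|-1}\,Y_{\mathbf{c}} .
\end{equation}
\end{identity}

\begin{proof}
The $q$th Dyson term is the integral of $G(u_q)\cdots G(u_1)$ over $u_1<\cdots<u_q$. Up to a null set, split this region according to the positions $s_i$ of the first digit at which $u_i$ and $u_{i+1}$ differ. For fixed $s_1,\ldots,s_{q-1}$, apply the copying rule above to infinite digit strings. This gives random points $u_1,\ldots,u_q$ with joint density $\prod_i4^{s_i-1}$ on the set where the copied digits agree. The corresponding part of the integral is therefore
\[
\prod_{i=1}^{q-1}4^{1-s_i}\;\mathbb{E}\big[\chi\,G(u_q)\cdots G(u_1)\big].
\]
The digits of $u_i$ after position $d_i$ are fresh, and they are neither copied nor compared. Given $I_1,\ldots,I_q$, the points are thus independent and uniform in their intervals, so each $G(u_i)$ may be replaced by $\bar G(I_i)$. Inserting Eq.~(\ref{digits}) gives the weight $4^{q-1}4^{-q}4^{-|\mathbf{c}|}$. At most $2^{n-1}$ sequences have sum $n$, so the series converges absolutely.
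\end{proof}

The single number $|\mathbf{c}|$ bounds the order of a term, its time resolution and its arithmetic precision. We group the terms by this number:
\begin{equation}
U=\id+\sum_{\ell\ge1}2^{-\ell}B_\ell,\qquad B_\ell=2^\ell\!\!\sum_{\ell\le|\mathbf{c}|<2\ell}\!\!4^{-|\mathbf{c}|-1}Y_{\mathbf{c}}\quad\text{for }\ell=1,2,4,\ldots, \label{graded}
\end{equation}
with $B_\ell=0$ for all other $\ell$. We call $\ell$ the \emph{level}. A \emph{digit circuit of capacity $n$} is a circuit that block-encodes $X(I,b)$, controlled on registers that specify $b$ and an interval $I$ of depth $d$, whenever $d+b\le n$.

\begin{lemma}\label{lem:levels}
Suppose that there are digit circuits of every capacity $n$ with $C\,\Ot(n)$ gates, where $C\ge1$. Then $B_\ell$ is block-encoded exactly by a circuit with $C\,\Ot(\ell)$ gates if $\ell$ is a power of two, and by a single bit flip otherwise.
\end{lemma}

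The proof is in Appendix~\ref{app:levels}.

\section{Time-dependent Hamiltonian simulation algorithm}\label{sec:algorithm}

As in Ref.~\cite{CKH}, let $H(t)=H_0+V(t)$, where $H_0=\sum_{\gamma=1}^LJ_\gamma Z_\gamma$ is a sum of Pauli-$Z$ strings of weight at most $k_0$. The interaction $V(t)$ is a sum of Pauli-$X$ strings $P_m$ times diagonal matrices with exponential time dependence. The evolution operator is $\e^{-iH_0T}U_I(T)$, where $U_I$ is generated by
\begin{equation}
H_I(t)=\e^{iH_0t}V(t)\e^{-iH_0t}=\sum_mP_m\sum_zc_m(z)\,\e^{\lambda_m(z)t}\,|z\rangle\langle z| . \label{general}
\end{equation}
The complex exponents $\lambda_m(z)$ include the energy differences of $H_0$. We first treat Hamiltonians of the form
\begin{equation}
H_I(t)=\sum_{m=1}^Sc_m\,\e^{\lambda_mt}\,W_m , \label{model}
\end{equation}
with Pauli strings $W_m$ and complex numbers $c_m\ne0$ and $\lambda_m$. Equation~(\ref{general}) reduces to this form when each $c_m(z)$ and $\lambda_m(z)$ depends on a bounded number of bits of $z$. One expands the projectors on those bits in $Z$ strings, which changes the number and the total strength of the terms by constant factors. This covers all local interactions when $H_0$ is local and has bounded degree, however large the $J_\gamma$ are. We return to Eq.~(\ref{general}) in Sec.~\ref{sec:arbitrary}.

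The size of the Hamiltonian is $\sigma=\sum_m(1+\text{weight of }W_m)$. For a time interval $\mathcal{P}$, let $\Gamma_m(\mathcal{P})=\max_{t\in\mathcal{P}}|c_m\e^{\lambda_mt}|$ and $\Gamma(\mathcal{P})=\sum_m\Gamma_m(\mathcal{P})$. Define
\begin{equation}
\tau=\int_0^T\sum_m|c_m\e^{\lambda_mt}|\,dt,\qquad p=\left\lceil\log\frac{2T\,\Gamma([0,T])}{\tau}\right\rceil,\qquad \nu=\log\frac{\tau+p}{\epsilon}.
\end{equation}
None of these depends on the frequencies $\Im\lambda_m$. We have $p=1$ when all $\lambda_m$ are imaginary. In general $p\le2+\log(1+T\max_m|\Re\lambda_m|)$, because $x/(1-\e^{-x})\le1+x$ for $x>0$.

\begin{thm}\label{thm:main}
For the Hamiltonian in Eq.~(\ref{model}), $U_I(T)$ can be implemented with error $\epsilon$ using
\begin{equation}
\Oh\big(\sigma\,[\,\tau+p\,\nu\log^a\nu\,]\big)
\end{equation}
Clifford+$T$ gates and $\Oh(S\log^2\nu)+\log(2S)\,\Ot(\nu)$ ancillas. The exponent $a$ and the implied constants are absolute.
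\end{thm}

For $p=1$ we have $\nu\log^a\nu=\Oh(\tau)+\Ot(\log(1/\epsilon))$, which gives Eq.~(\ref{headline}). The remaining factor $\e^{-iH_0T}$ consists of CNOTs and $L$ rotations. A rotation about the $z$ axis can be approximated to error $\delta$ with $\Oh(\log(1/\delta))$ gates~\cite{Selinger}, so this factor adds $\Oh(L[k_0+\log(L/\epsilon)])$ gates, once.

\subsection{An overview of the algorithm}

We divide $[0,T]$ into short steps with generators of the form~(\ref{gen}). For a single step, Eq.~(\ref{graded}) is an LCU with total weight two, so one round of oblivious amplitude amplification (OAA)~\cite{LCU} implements it. A circuit that does this directly pays for every level in every step, although level $\ell$ acts on only about a fraction $2^{-\ell}$ of the squared amplitude.

We instead group the steps into \emph{segments} of $r$ steps and split the input amplitude of a segment equally among $N$ \emph{slots}. The slots enter one per \emph{tick} and move through the steps as through a pipeline. The index of the step is held in a quantum \emph{address} register, so one gate sequence advances all steps together. Amplitude sent to level $\ell$ waits in a buffer, which is processed once every $D_\ell$ ticks. We take $D_\ell$ slightly larger than the relative cost of that level, which makes the average cost of a tick bounded.

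Waiting shifts some amplitude to later slots. All slots carry the same input, however, so the shifts cancel once the pipeline has filled. We show that it fills to accuracy $\epsilon$ within $\Oh(r)+\Ot(\log(r/\epsilon))$ ticks. We then keep the last quarter of the slots and apply one more round of OAA.

The leading address bits are also changed only rarely. Quantities that depend on them, such as the phases $\e^{\lambda_mt}$ at the start of a block of steps, are stored in \emph{tables} and reused over many ticks.

\subsection{The LCU routine}

Let $r=2^{h_*}$ and write an address as $j=\sum_{h=1}^{h_*}j_h2^{h-1}$. The tables are bit strings $y_{h_*},\ldots,y_0$. The first is a hard-wired constant, and $y_{h-1}$ is computed from $y_h$ and $j_h$ by a Boolean circuit of size $K_h$. Fix a constant $a\ge2$ and put $\bar D_\ell=(\ell+1)\log^a(\ell+2)$.

\begin{thm}\label{thm:pipeline}
Let $U_j=\id+\sum_{\ell\ge1}2^{-\ell}B_{j,\ell}$ be unitary for $0\le j<r$. Suppose that $B_{j,\ell}$ is block-encoded by a circuit $\V_\ell$ with $C_\ell$ gates, which uses the address $j$ and its tables only as controls. Suppose also that
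\begin{equation}
1+\sum_{h=1}^{h_*}2^{-h/2}K_h+\sum_{\ell\ge1}\frac{C_\ell}{\bar D_\ell}\le C . \label{budget}
\end{equation}
Then $U_{r-1}\cdots U_0$ can be implemented with error $\epsilon$ using $\Oh(C[r+\nu_0\log^a\nu_0])$ gates, where $\nu_0=\log(r/\epsilon)$ and the implied constant depends only on $a$.
\end{thm}

The proof occupies the rest of this subsection. Recall that OAA turns a block encoding of $A$ into one of $3A-4AA^\dagger A$, using three calls and two reflections. For a contraction $A$ and a unitary $U$, telescoping gives
\begin{equation}
\|3A-4AA^\dagger A-U\|\le15\,\|A-U/2\| . \label{oaa}
\end{equation}

\subsubsection{A single step}

Set $\delta=\epsilon^2/30$ and keep the levels up to $\ell_*=\lceil\log(15r/\delta)\rceil$. Let $\V_0=\id$ and $B_{j,0}=\id$. Give level $\ell$ the weight $\rho_\ell=2^{-\ell-1}$ for $\ell<\ell_*$, and let $\rho_{\ell_*}=2^{-\ell_*}$. These weights sum to one.

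Define the delays by $D_0=1$ and by $D_\ell=2D_{\ell-1}$ if this is at most $\bar D_\ell$, with $D_\ell=D_{\ell-1}$ otherwise. They are powers of two and satisfy $D_\ell\le\bar D_\ell$. Since $\bar D_{\ell+1}/\bar D_\ell\to1$, they also satisfy $D_\ell=\Theta(\bar D_\ell)$.

Fix $j$. Consider the direct sum over $\ell\le\ell_*$ of the spaces on which the $\V_\ell$ act, each with its own ancilla register. Let $\iota$ be the isometry $|\psi\rangle\mapsto\bigoplus_\ell\sqrt{\rho_\ell}\,|0\rangle|\psi\rangle$, and let $R=\id-2\iota\iota^\dagger$. For a complex variable $\zeta$, define
\begin{equation}
F_j(\zeta)=-\iota^\dagger\,\V(\zeta)\,R\,\V^\sharp(\zeta)\,R\,\V(\zeta)\,\iota,\qquad
\V(\zeta)=\bigoplus_\ell\zeta^{D_\ell}\V_\ell,\qquad \V^\sharp(\zeta)=\bigoplus_\ell\zeta^{D_\ell}\V_\ell^\dagger . \label{Fj}
\end{equation}
This is the OAA sequence with a factor $\zeta^{D_\ell}$ recording each delay. Introduce the polynomials $\rho(\zeta)=\sum_\ell\rho_\ell\zeta^{D_\ell}$, $A(\zeta)=\sum_\ell\rho_\ell\zeta^{D_\ell}B_{j,\ell}$ and $A^\sharp(\zeta)=\sum_\ell\rho_\ell\zeta^{D_\ell}B_{j,\ell}^\dagger$. Expanding the two reflections gives
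\begin{equation}
F_j(\zeta)=-A(\zeta^3)+4\rho(\zeta^2)A(\zeta)-4A(\zeta)A^\sharp(\zeta)A(\zeta). \label{Fexp}
\end{equation}
Since $\|A(1)-U_j/2\|\le2^{-\ell_*}$, Eq.~(\ref{oaa}) yields
\begin{equation}
\|F_j(1)-U_j\|\le\delta/r . \label{atone}
\end{equation}

We also need to bound $F_j$ slightly outside the unit circle. On the circle, Eq.~(\ref{Fj}) is a block of a unitary, so $\|F_j\|\le1$. For $|\zeta|=\e^\kappa$, compare each monomial in Eq.~(\ref{Fexp}) with its value at $\zeta/|\zeta|$. A monomial $\zeta^i$ changes by $\e^{\kappa i}-1$ in modulus, so
\begin{align}
\|F_j(\zeta)\|&\le1+[\rho(\e^{3\kappa})-1]+4[\rho(\e^{2\kappa})\rho(\e^{\kappa})-1]+4[\rho(\e^{\kappa})^3-1]\nonumber\\
&\le1+9\,[\rho(\e^{3\kappa})-1].
\end{align}
The second line uses Jensen's inequality, $\rho(\e^{x\kappa})\le\rho(\e^{3\kappa})^{x/3}$ for $x=1,2$. Choose $\kappa=\ln2/[6\log^a(\ell_*+2)]$, so that $\e^{3\kappa D_\ell}\le2^{(\ell+1)/2}$ for all $\ell\le\ell_*$. From $\e^x-1\le x\e^x$ and $\rho_\ell\le2^{-\ell}$ we get $\rho(\e^{3\kappa})-1\le3\kappa\mu$, where $\mu=\sum_{\ell\ge0}2^{(1-\ell)/2}\bar D_\ell$ is a constant. Therefore
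\begin{equation}
\|F_j(\zeta)\|\le\e^{27\mu\kappa}\qquad\text{for }|\zeta|=\e^\kappa . \label{growth}
\end{equation}

\subsubsection{Chaining the steps}

When steps are connected in series, their polynomials multiply. The next lemma states that the product can be realized with bounded average cost per slot.

\begin{lemma}\label{lem:chain}
Let $N\ge\max(4r,D_{\ell_*})$ be a power of two. For some integer $0\le D_{\rm tot}<3r$, the polynomial
\begin{equation}
F(\zeta)=\zeta^{D_{\rm tot}}F_{r-1}(\zeta)\cdots F_0(\zeta)\equiv\sum_{i\ge0}F^{[i]}\zeta^i
\end{equation}
has the following property. A circuit with $\Oh(CN)$ gates exactly block-encodes the operator
\begin{equation}
\sum_{0\le k'\le k<N}|k\rangle\langle k'|\otimes F^{[k-k']}, \label{toeplitz}
\end{equation}
which acts on a slot register of $\log N$ qubits and on the system.
\end{lemma}

The circuit is constructed in Appendix~\ref{app:pipeline}.

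\subsubsection{State preparation and read-out}

Prepare the slot register in the uniform superposition of all $N$ slots, apply Eq.~(\ref{toeplitz}), and project on the uniform superposition of the last $N/4$ slots. Both states need only Hadamard and $X$ gates. The resulting circuit block-encodes
\begin{equation}
A'=\frac2N\sum_{k=3N/4}^{N-1}\;\sum_{i=0}^kF^{[i]} .
\end{equation}
By Eq.~(\ref{growth}) and Cauchy's estimate, $\|F^{[i]}\|\le\exp(\kappa[(3+27\mu)r-i])$. Summing the geometric series,
\begin{equation}
\|2A'-F(1)\|\le\sum_{i>3N/4}\|F^{[i]}\|\le\kappa^{-1}\exp\big(\kappa[(3+27\mu)r-3N/4]\big).
\end{equation}
This is at most $\delta$ for an admissible $N=\Oh(r+\nu_0\log^a\nu_0)$.

The $F_j(1)$ are contractions, so Eq.~(\ref{atone}) gives $\|F(1)-U_{r-1}\cdots U_0\|\le\delta$. Hence $\|A'-U_{r-1}\cdots U_0/2\|\le\delta$. After one more round of OAA, the encoded block is within $15\delta$ of $U_{r-1}\cdots U_0$. The overlap of the output with the ideal state then has real part at least $1-15\delta$, so the two states are at distance at most $\sqrt{30\delta}=\epsilon$. The reflections cost a constant number of gates per ancilla, and there are $\Oh(CN)$ ancillas. This proves Theorem~\ref{thm:pipeline}.

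\subsection{Algorithm cost}

\subsubsection{Time partitioning}\label{sec:partition}

Cut $[0,T]$ at the points $2^{-k}T$ and $T-2^{-k}T$ for $1\le k\le p$. This gives $2p$ \emph{pieces} $\mathcal{P}$, and we claim that
\begin{equation}
\sum_{\mathcal{P}}|\mathcal{P}|\,\Gamma(\mathcal{P})\le3\tau . \label{riemann}
\end{equation}
The two outermost pieces have length $2^{-p}T$ and contribute at most $\tau/2$ each. If $|c_m\e^{\lambda_mt}|$ is nonincreasing, its maximum on any other piece is at most its average on the piece to the left. If it is increasing, the same holds with the piece to the right. Adjacent pieces differ in length by a factor of at most two, so the inner pieces contribute at most $2\tau$.

Fix a piece, and let $S'$ be the power of two with $2S\le S'<4S$. Set
\begin{equation}
w_m=\frac1{S'}\left\lceil\frac{S'\,\Gamma_m(\mathcal{P})}{2\Gamma(\mathcal{P})}\right\rceil,
\end{equation}
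so that $\sum_mw_m\le1$. A step of duration $\Delta t$ has the generator~(\ref{gen}) with $f_m=-64\,i\,\Delta t\,c_m\e^{\lambda_mt}/w_m$. The condition $|f_m|\le1$ holds if $\Delta t\,\Gamma(\mathcal{P})\le1/128$. We therefore divide the piece into $\lceil128|\mathcal{P}|\Gamma(\mathcal{P})/r\rceil$ equal segments of $r$ equal steps. By Eq.~(\ref{riemann}), the total number of segments is
\begin{equation}
n_{\rm seg}\le384\,\tau/r+2p . \label{nseg}
\end{equation}

\subsubsection{The cost of the digit circuits}\label{sec:digitcost}

We block-encode $X(I,b)$ with \emph{coins}, that is, ancillas that receive a Hadamard gate at the start and at the end of the circuit and act as controls in between. The encoded block is then the average over the values of the coins. To \emph{reject} a value, we flip a separate ancilla, so that this value contributes zero.

A Boolean circuit of size $\Oh(S)$ turns $\log S'$ coins into one flag per term, selecting $m$ with probability $w_m$ and rejecting otherwise. For a Gaussian integer $g$ with $|g|\le5$, each of $2\Re g$ and $2\Im g$ is a sum of sixteen signs. Thus $g/16$ is an average of $32$ fourth roots of unity, which five more coins can select. For each $m$ in turn, we compute $g_m^{(b)}$, apply the selected root controlled on flag $m$, uncompute, and apply $W_m$ controlled on the same flag. Finally we uncompute the flags. Apart from computing the digits, this takes $\Oh(\sigma)$ gates.

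\begin{lemma}\label{lem:arith}
Consider a segment of the Hamiltonian~(\ref{model}). There are tables $y_h$ of $\Oh(S(h+1))$ bits with $K_h=\Oh(Sh^2)$, and approximations satisfying Eq.~(\ref{approx}), with the following property. For each $m$ and $n$, a Boolean circuit of size $\Ot(n)$ computes $g_m^{(b)}$ from $I$, $b$, the address and the tables, whenever $d+b\le n$. The implied constants are absolute.
\end{lemma}

The proof is in Appendix~\ref{app:arith}. The frequencies drop out for a simple reason. A term that oscillates much faster than $4^{d+b}$ times per step averages to less than $4^{-b}$ over $I$, so its approximation can be zero. Any slower frequency has only $\Oh(d+b)$ bits before the binary point.

\subsubsection{Overall cost of the algorithm}

By Lemma~\ref{lem:arith}, digit circuits of capacity $n$ have $\sigma\,\Ot(n)$ gates. By Lemma~\ref{lem:levels}, there is then a constant $c$ such that $C_\ell=\Oh(\sigma\ell\log^c(2\ell))$ when $\ell$ is a power of two, and $C_\ell=\Oh(1)$ otherwise. Take $a=c+2$. The level $\ell=2^k$ contributes $\Oh(\sigma/(k+1)^2)$ to Eq.~(\ref{budget}), the other levels contribute $\Oh(1)$ in total, and the tables contribute $\Oh(S)$. Hence $C=\Oh(\sigma)$.

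Let $r$ be the least power of two with $r\ge\nu\log^a\nu$. Apply Theorem~\ref{thm:pipeline} to each segment with error $\epsilon/n_{\rm seg}$. Then $\nu_0=\Oh(\nu)$, so $N=\Oh(r)$ and a segment costs $\Oh(\sigma r)$ gates. The segments reuse the same ancillas, and their errors add. By Eq.~(\ref{nseg}), the total gate count is $\Oh(\sigma[\tau+pr])$.

The tables occupy $\Oh(S\log^2\nu)$ qubits. For $\ell$ a power of two, $\V_\ell$ needs $\Oh(\ell\log(2S))$ coins and rejection qubits, and $\Oh(S)+\Ot(\ell)$ qubits of reusable workspace. The remaining registers in Appendix~\ref{app:pipeline} have $\Oh(N)$ qubits. Summing over $\ell\le\ell_*=\Oh(\nu)$ completes the proof of Theorem~\ref{thm:main}.

\subsubsection{Example advantages of the algorithm}

Consider $M$ spins on an arbitrary graph of bounded degree, each driven at its own frequency:
\begin{equation}
H(t)=\sum_{\langle i,i'\rangle}J_{ii'}Z_iZ_{i'}+\sum_{i=1}^M\Gamma_i\cos(\omega_it)\,X_i . \label{example}
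\end{equation}
Here $\sigma=\Oh(M)$, $p=1$ and $\tau=\Theta(T\sum_i|\Gamma_i|)$. Table~\ref{tbl} compares the costs when $\tau\ge\nu\log^a\nu$, which holds for large $\tau$ whenever $1/\epsilon$ is polynomial in $\tau$.

\begin{table}[h]
\begin{tabular}{|l|l|l|}
\hline
Algorithm & Gate cost of $U_I(T)$ & Gate model\\
\hline\hline
Permutation expansion~\cite{CKH} & $\Oh(\tau Q[Q+M\log M])$, $Q=\nu/\log\nu$ & arbitrary gates, bit precision not counted\\
Query-optimal~\cite{CGJLWZ,GaoJi} & $\Oh(\tau[C_H+\log M+\log(\tau(1+\Omega T)/\epsilon)])$ & arbitrary one- and two-qubit gates\\
Theorem~\ref{thm:main} & $\Oh(\tau M)$ & Clifford+$T$\\
\hline
\end{tabular}
\caption{\label{tbl}{\bf Gate counts for Eq.~(\ref{example}).} Here $\Omega$ is the largest frequency in $H_I$, and $C_H$ is the cost of one query to $H_I(t)$ in a superposition of times. The direct circuit for a query has one rotation per frequency and per time bit, which gives $C_H=\Oh(M\log(\tau(1+\Omega T)/\epsilon))$.}
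\end{table}

The advantage found in Ref.~\cite{CKH} for decaying interactions is retained. Suppose that $\Re\lambda_m\le-\eta<0$ for all $m$, and let $\tau_\infty$ be the value of $\tau$ at $T=\infty$. Dropping $H_I$ after the time $T_*=\eta^{-1}\ln(1+\tau_\infty/\epsilon)$ changes $U_I$ by at most $\e^{-\eta T_*}\tau_\infty\le\epsilon$. Theorem~\ref{thm:main} then gives a bound that does not depend on $T$.

The improvement has limits. We use more ancillas than Refs.~\cite{CGJLWZ,GaoJi}, and our constants are large. When $\tau$ is below $\nu\log^a\nu$, we apply the $W_m$ more often than the optimal number of queries, by up to a power of $\log\nu$. For geometrically local Hamiltonians of bounded strength, lattice methods~\cite{HHKL,Shen} scale better with the number of spins.

\subsection{Hamiltonians with arbitrary time dependence}\label{sec:arbitrary}

Identity~\ref{id:graded} uses the coefficients only through their averages. It therefore applies without an exponential-sum approximation, and with arbitrary dependence on $z$.

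\begin{thm}\label{thm:general}
Let $H_I(t)=\sum_m\Gamma_mW_m\sum_z\varphi_m(z,t/T)|z\rangle\langle z|$ be Hermitian, with $\Gamma_m>0$ and measurable $|\varphi_m|\le1$. Put $\tau=T\sum_m\Gamma_m$. Suppose that, given $z$ and an $n$-bit number $x\in[0,1]$, the integrals $\int_0^x\varphi_m(z,x')dx'$ can be computed to within $2^{-n}$ by Boolean circuits of total size $C\,\Ot(n)$, where $C\ge\sigma$. Then $U_I(T)$ can be implemented with error $\epsilon$ using
\begin{equation}
C\,\tau\,\Ot(\log(2+\tau))+C\,\Ot(\log(1/\epsilon))
\end{equation}
gates. If the $\varphi_m$ are also Lipschitz in their second argument with constant $\Oh(1)$, the first term is $\Oh(C\tau)$.
\end{thm}

\begin{proof}
Treat $[0,T]$ as one piece with $\Gamma_m(\mathcal{P})=\Gamma_m$, and choose $r$ as before with $p=1$. Round the number of segments up to a power of two. The total number of steps $r_{\rm tot}=\Oh(\tau)+\Ot(\log(1/\epsilon))$ is then a power of two. Each $f_m$ equals $\varphi_m$ times a constant of modulus at most one.

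In the variable $x=t/T$, an interval of depth $d$ within a step is a dyadic interval of length $4^{-d}/r_{\rm tot}$. The average of $\varphi_m$ over it is a difference quotient of the integral. We obtain $f_m^{(b)}$ from the given circuit whose precision is the least power of two exceeding $\log r_{\rm tot}+2(d+b)+5$, followed by rounding. A digit circuit of capacity $n$ contains one such circuit for each relevant power of two, so it has $C\,\Ot(n+\log r_{\rm tot})$ gates. No tables are needed. For a large enough constant $a$, Lemma~\ref{lem:levels} and Theorem~\ref{thm:pipeline} give $C\,r_{\rm tot}\,\Ot(\log r_{\rm tot})$ gates in total, which is the stated bound.

In the Lipschitz case, there is a constant $c'$ such that a dyadic interval shorter than $2^{-2b-c'}$ can be replaced by the dyadic interval of that length containing it, with a change of at most $4^{-b}/16$ in the average. Precision $\Oh(b)$ then suffices. The digit circuits have $C\,\Ot(n)$ gates, and the total is $\Oh(Cr_{\rm tot})$.
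\end{proof}

The second statement covers, for example, annealing with a fixed polynomial schedule, taking $H_0=0$. The first covers Eq.~(\ref{general}) whenever its entries can be computed at quasi-linear bit cost, since the integral of each term is a first-order divided difference of the exponential. In that case $C$ plays the role of $MKC_{\rm el}$ in Eq.~(\ref{ckh}), and it includes the bit length of the entries. A factor $\Ot(\log\tau)$ remains, but the precision no longer multiplies $\tau$.

\section{The time-independent case and lower bounds}\label{sec:static}

Setting $H_0=0$ and $\lambda_m=0$ in Theorem~\ref{thm:main} gives the cost~(\ref{headline}) for any static sum of Pauli strings, with $\tau=T\sum_m|c_m|$. For comparison, compiling qubitization~\cite{LowChuang} gate by gate costs $\Oh(\log(\sigma\tau/\epsilon))$ gates per rotation. Reference~\cite{Compile} avoids such overhead with adaptive circuits, for polynomial size and inverse-polynomial error. The circuit given here is unitary, and its bound holds for every $\epsilon$.

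The linear dependence on $\tau$ cannot be improved by methods that treat the terms as black boxes~\cite{BACS}. The precision term is nearly optimal even for explicit terms.

\begin{prop}
For $\epsilon\le1/(16S^2)$, there is a static Hamiltonian with $\sigma\le2S$ and $\tau\le1$ whose simulation with error $\epsilon$ requires
\begin{equation}
\Omega\!\left(\frac{S\log(1/\epsilon)}{\log[S\log(1/\epsilon)]}\right)
\end{equation}
Clifford+$T$ gates.
\end{prop}

\begin{proof}
Take $T=1$ and $H=\sum_{m=1}^Sc_mZ_m$ on $S$ qubits, with each $c_m\in[0,1/S]$ a multiple of $4\epsilon$. There are at least $(4S\epsilon)^{-S}\ge\epsilon^{-S/2}$ choices. Two different choices satisfy $4\epsilon\le\|c-c'\|_1\le1$, so their evolution operators are at distance $2\sin(\|c-c'\|_1/2)>2\epsilon$. They therefore need different circuits. Up to relabeling ancillas, there are at most $2^{\Oh(n\log(S+n))}$ circuits with at most $n$ gates. Comparing the two counts proves the claim.
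\end{proof}

\section{Conclusions}\label{sec:conc}

We have shown that time and precision can enter the gate count of time-dependent Hamiltonian simulation additively. For sums of oscillating Pauli terms the cost is $\Oh(\sigma\tau)+\sigma\,\Ot(\log(1/\epsilon))$ Clifford+$T$ gates, whatever the frequencies. The algorithm combines an expansion in which the cost of a term is nearly proportional to the logarithm of its inverse weight with a pipeline that pays for the expensive terms only rarely.

Some questions remain open. Our construction evaluates the coefficients at low precision, so it does not settle whether the logarithm in Eq.~(\ref{sota}) can be removed for a black-box Lipschitz Hamiltonian. We also do not know whether the factor $p$ in Theorem~\ref{thm:main}, or the factor $\Ot(\log\tau)$ in Theorem~\ref{thm:general}, is necessary.

\appendix

\section{Circuits for the graded expansion}\label{app:levels}

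We prove Lemma~\ref{lem:levels}. Flipping an ancilla block-encodes zero, so let $\ell$ be a power of two. We use coins and rejection as in Sec.~\ref{sec:digitcost}.

\emph{Sampling a term.} Toss $\ell$ coins, and reject if all are zero. Otherwise let $n$ be $\ell$ plus the number of leading zeros. Each $n$ with $\ell\le n<2\ell$ has probability $2^{\ell-n-1}$. Use $n-1$ coins to choose uniformly a sequence $\mathbf{c}$ of positive integers with sum $n$, and reject if its length is even. Toss two more coins, and reject unless both are zero. A given sequence $\mathbf{c}$ of odd length survives with probability
\begin{equation}
2^{\ell-n-1}\cdot2^{1-n}\cdot2^{-2}=2^\ell\,4^{-n-1},
\end{equation}
which is its coefficient in Eq.~(\ref{graded}). Finally, draw $I_1,\ldots,I_q$ and reject if $\chi=0$. The numbers $n_i=d_i+b_i$ satisfy $\sum_in_i\le2n<4\ell$, so a fixed supply of $\Oh(\ell)$ coins suffices.

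\emph{Placing the factors.} The circuit cannot depend on the sampled sequence, so we use a fixed row of digit circuits that can accommodate all sequences. Its pattern is that of the universal schedule in Ref.~\cite{Luby}. For $k=1,\ldots,4\ell$, position $k$ holds a digit circuit whose capacity is twice the largest power of two dividing $k$. The capacities sum to $\Oh(\ell\log(2\ell))$, so the row has $C\,\Ot(\ell)$ gates.

Reserve the first $n_1$ positions for factor $1$, the next $n_2$ for factor $2$, and so on. Any $n_i$ consecutive integers include a multiple of the largest power of two not exceeding $n_i$. The first such position has capacity greater than $n_i$, and we assign $X(I_i,b_i)$ to it. The factors then appear in the correct order. All other positions are switched off.

\emph{The circuit.} From the coins, a multitape Turing machine computes the rejection bit and the control data of all positions in time $\Ot(\ell)$. It treats the factors in order, keeps the digits of the current interval on one tape, and spends time $\Oh(n_i\log(2\ell))$ on factor $i$, apart from padding the output. The output has a field of fixed width for each position, proportional to its capacity. A Boolean circuit of size $\Ot(\ell)$ therefore computes the same data.

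We compute these data, copy out the rejection bit, apply the row of digit circuits and uncompute the data. Each digit circuit has its own block-encoding ancillas, although workspace that is returned to zero may be shared. For each value of the coins, the encoded block is $X(I_q,b_q)\cdots X(I_1,b_1)$, or zero after a rejection. By Eq.~(\ref{Y}), the average is $B_\ell$. \hfill$\square$

\section{Construction of the pipeline}\label{app:pipeline}

We prove Lemma~\ref{lem:chain}. A \emph{mode} is a computational basis state of all registers other than the system. Its \emph{content} is the system vector that multiplies it. A location register has one qubit for each location defined below, and exactly one of these qubits is set. The other labels of a mode are the address, the slot bits, a \emph{stage} in $\{0,1,2,3\}$, and the ancilla registers $\mathsf{A}_\ell$ of the circuits $\V_\ell$. A label that is not used at a location is zero there. The tables are functions of the address and are not counted as labels.

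To \emph{discard} a set of modes, we flip a fresh qubit conditioned on that set and never touch the qubit again. All ancillas are projected on zero at the end, so this amounts to setting the contents to zero.

\subsection{One step}

We first construct circuits $T_0,T_1,\ldots$, the ticks, which leave the address $j$ unchanged and assume that its tables are present. They communicate through a location $\bx_0$, which has one mode for each $j$, called the port. All other modes start empty. We show that if $x_k$ is placed in the port before $T_k$ and the content $x'_k$ is removed afterwards, then
\begin{equation}
\sum_kx'_k\zeta^k=F_j(\zeta)\sum_kx_k\zeta^k . \label{transfer}
\end{equation}
We say that the ticks have \emph{transfer function} $F_j$.

The locations are $\arm_\ell$ for $0\le\ell\le\ell_*$ and $\lnk_\ell$ for $0\le\ell<\ell_*$. Both carry the address, a stage and $\log D_\ell$ slot bits. The location $\arm_\ell$ also carries $\mathsf{A}_\ell$, and its modes with $\mathsf{A}_\ell=0$ are called \emph{clean}. At level $\ell$ the slots are grouped into consecutive batches of $D_\ell$, and slot $k$ uses the label $k\bmod D_\ell$. We define three operations.
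\begin{itemize}
\item $\Open_\ell$ acts on all slots of the current level-$\ell$ batch and on all stages. It exchanges the clean mode of $\arm_{\ell+1}$ with the mode of $\lnk_\ell$. It then applies the Hadamard matrix to the ordered pair formed by the clean mode of $\arm_\ell$ and the mode of $\lnk_\ell$. For $\ell=\ell_*$ it does nothing.
\item $\Center$ acts on the port and the clean modes of $\arm_0$. It multiplies stages $1$ and $2$ by $-1$. It moves the port to stage $0$, stage $0$ to stage $3$, and stage $3$ to the port, the last with a factor $-1$.
\item $\Close_\ell$ applies the inverse of $\Open_\ell$ and then processes $\arm_\ell$. There it discards stage $3$, applies $\V_\ell$ in stages $0$ and $2$ and $\V_\ell^\dagger$ in stage $1$, and adds one to the stage modulo four.
\end{itemize}
The tick $T_k$ applies $\Open_\ell$ for all $\ell$ with $D_\ell\mid k$, in decreasing order of $\ell$. It then applies $\Center$, and finally $\Close_\ell$ for all $\ell$ with $D_\ell\mid k+1$, in increasing order.

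The batches are nested, because $D_\ell$ divides $D_{\ell+1}$. The modes of a given slot $k$ therefore undergo
\[
\Open_{\ell_*},\ldots,\Open_0,\ \Center,\ \Close_0,\ldots,\Close_{\ell_*}
\]
in this order, although these operations may be spread over many ticks. The processing of $\arm_\ell$ commutes with the inverse of $\Open_{\ell'}$ for $\ell'>\ell$, which does not touch $\arm_\ell$. The net effect is thus $\Center$ conjugated by the openings, followed by the processing of every arm.

The inverse openings map the clean mode of $\arm_0$ to the superposition of the clean modes of all arms with amplitudes $\sqrt{\rho_\ell}$. This is the isometry $\iota$. Let $v_k^{(1)},v_k^{(2)},v_k^{(3)}$ be the contents of the arms for slot $k$ before opening, in stages $1,2,3$. Stage $0$ and the links are empty at that point. The conjugated $\Center$ puts $\iota x_k$ in stage $0$, applies $R$ in stages $1$ and $2$, outputs $x'_k=-\iota^\dagger v_k^{(3)}$, and leaves the links empty. After processing, stage $0$ is empty again, and the content of $\arm_\ell$ belongs to the next slot with the same label, which is $k+D_\ell$. The generating functions therefore satisfy
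\begin{equation}
v^{(1)}=\V(\zeta)\,\iota\,x,\qquad v^{(2)}=\V^\sharp(\zeta)\,R\,v^{(1)},\qquad v^{(3)}=\V(\zeta)\,R\,v^{(2)},\qquad x'=-\iota^\dagger v^{(3)} .
\end{equation}
This proves Eq.~(\ref{transfer}).

The cost of an operation does not grow with the size of its batch. The exchange in $\Open_\ell$ involves two location qubits and the result of a zero test on $\mathsf{A}_{\ell+1}$. When $D_{\ell+1}=2D_\ell$ it also involves one slot bit, whose value for the current batch is known classically. The other slot bits are untouched. The Hadamard matrix acts on the states $|10\rangle$ and $|01\rangle$ of two location qubits, controlled on $\mathsf{A}_\ell=0$, and has an exact circuit. Since $\mathsf{A}_\ell$ has $\Oh(C_\ell)$ qubits, $\Open_\ell$ and $\Close_\ell$ cost $\Oh(1+C_\ell+C_{\ell+1})$ gates, with $C_0=0$. They occur $N/D_\ell$ times in $N$ ticks. By Eq.~(\ref{budget}) and $\sum_\ell1/D_\ell=\Oh(1)$, the $N$ ticks use $\Oh(CN)$ gates and $\Oh(N)$ fresh qubits.

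\subsection{Many steps}

We connect the steps along a binary tree. Let $N_h=2^{\lfloor h/2\rfloor}$ for $0\le h\le h_*$. For $h\ge1$, introduce a location $\bx_h$ that carries $\log N_h$ slot bits and the address bits $j_h,\ldots,j_{h_*}$. Its modes with $j_h=0$ form the port at height $h$. Let $\Run_0$ execute the next tick. For $h\ge1$, the procedure $\Run_h$ handles $N_h$ slots as follows.
\begin{enumerate}
\item Compute the table $y_{h-1}$ from $y_h$ and $j_h$, at all locations.
\item Split the $N_h$ slots into one or two consecutive groups of $N_{h-1}$. For each group in turn, exchange its modes at $\bx_h$, for both values of $j_h$, with the port at height $h-1$. Call $\Run_{h-1}$, and exchange back.
\item Uncompute $y_{h-1}$.
\item Flip $j_h$ at the location $\bx_h$.
\end{enumerate}
The procedure $\Run_{h-1}$ does not change $j_h,\ldots,j_{h_*}$, which determine $y_{h-1}$. Hence step 3 clears the table exactly, and all tables are correct during every tick.

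Fix the address bits above $h$. Step 2 feeds the new input, which has $j_h=0$, into the first half of the corresponding block of time steps. At the same time it feeds the stored content with $j_h=1$ into the second half. Step 4 moves the output of the second half to the port, and stores the output of the first half for the next call, $N_h$ slots later. By induction, the transfer function at height $h$ is $\zeta^{N_h}$ times the product of those of the two halves, with the first half acting first. At height $h_*$ it is $F(\zeta)$, with
\begin{equation}
D_{\rm tot}=\sum_{h=1}^{h_*}2^{h_*-h}N_h\le r\sum_{h\ge1}2^{-h/2}<3r .
\end{equation}

For $h>h_*$, continue the recursion with $N_h=2N_{h-1}$, using step 2 alone and no address bits, until $N_h=N$. Flip the qubit of the top location, call the top procedure once, and flip that qubit again. This block-encodes Eq.~(\ref{toeplitz}).

An exchange involves two location qubits, at most one slot bit and at most one address bit. Apart from its recursive calls, $\Run_h$ therefore costs $\Oh(1+K_h)$ gates, where $K_h=0$ for $h>h_*$. It is called $N/N_h$ times. By Eq.~(\ref{budget}), these costs sum to $\Oh(CN)$. \hfill$\square$

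\section{Evaluating the coefficients}\label{app:arith}

We prove Lemma~\ref{lem:arith}, treating each term separately and dropping the index $m$. In the variable $v=j+u\in[0,r]$, the coefficient is $f(v)=f(0)\e^{xv}$, with $x=\lambda\Delta t$ and $|f(v)|\le1$. We may assume $\Re x\le0$. Otherwise we replace $v$ by $r-v$ for this term, which complements the address bits and the digits of $I$.

\emph{Tables.} Let $v_h$ be the address $j$ with its lowest $h$ bits set to zero. The entry of $y_h$ for this term is an $\Oh(h+1)$-bit number within $2^{-h}$ of $f(v_h)$. At $h=h_*$ it is a constant, since $v_{h_*}=0$. We have
\begin{equation}
f(v_{h-1})=f(v_h)\,\big(\e^{x2^{h-1}}\big)^{j_h},
\end{equation}
where the factor in parentheses is a classical constant of modulus at most one. We hard-wire it to $\Oh(h)$ bits and carry out the multiplication with additional error at most $2^{-h}$. The new error is at most $2^{-(h-1)}$, and the cost is $\Oh(h^2)$ gates per term.

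\emph{Averages.} For any $h$, the average of $f$ over an interval $I$ of depth $d$ in step $j$ is
\begin{equation}
\bar f=f(v_h)\,\Psi,\qquad \Psi=\e^{x\xi}\,\frac{\e^{x4^{-d}}-1}{x4^{-d}},\qquad \xi=j-v_h+\inf I\ge0 .
\end{equation}
Since $\Re x\le0$, we have $|\Psi|\le\min(1,2\cdot4^d/|x|)$. If $|x|\ge2\cdot4^{d+b}$, we set $f^{(b)}=0$, which satisfies Eq.~(\ref{approx}).

Otherwise, let $h$ be the least power of two with $h\ge2b+3$. If $h<h_*$, we read $f(v_h)$ from the table. If $h\ge h_*$, we replace $h$ by $h_*$ and read $\Oh(b)$ bits of the constant $f(0)$. In either case the value has error at most $4^{-b}/8$ and modulus at most two.

Put $n'=d+b$. The number $\xi$ has $\Oh(n')$ bits, and $x$ has $\Oh(n')$ bits before the binary point. The factor $\Psi$ is an average of $\e^{x\xi'}$ over points $0\le\xi'\le2^h$, so its derivative in $x$ is at most $2^h$ in modulus on the left half-plane. It therefore suffices to truncate $x$ towards zero after $\Oh(n')$ fractional bits.

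On a multitape Turing machine, multiplication, division, and the exponential and trigonometric functions on bounded intervals can be evaluated to $n'$ bits in time $\Ot(n')$~\cite{Brent}. We reduce the imaginary parts of the exponents modulo $2\pi$ and the real parts modulo $\ln2$, and we round an exponential to zero if it falls below the working precision. If $|x4^{-d}|<4^{-b-3}$, we replace the quotient in $\Psi$ by one. Otherwise the division loses only $\Oh(b)$ bits. Working with $\Oh(n')$ bits, we thus obtain $\Psi$ to within $4^{-b}/16$ in time $\Ot(n')$.

The product of the two approximations is within $4^{-b}/4$ of $\bar f$. Rounding it to $4^{-b}\mathbb{Z}[i]$ adds at most $4^{-b}/\sqrt2$, so the result $f^{(b)}$ satisfies Eq.~(\ref{approx}).

\emph{Circuit size.} This deterministic procedure defines $f^{(b)}$ without reference to a capacity, so all digit circuits use the same approximations. When $d+b\le n$, it needs only $\Oh(n)$ input bits. These are $I$ and $b$, the lowest $\Oh(n)$ address bits, the table entries at the heights $h=\Oh(n)$ that are powers of two, and $\Oh(n)$ hard-wired bits describing $f(0)$ and $x$. If $|x|\ge2\cdot4^n$, the output is always zero and no bits of $x$ are needed. Running the procedure for $b$ and $b-1$ gives $g^{(b)}$, and conversion to a Boolean circuit gives size $\Ot(n)$. \hfill$\square$

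\begin{thebibliography}{99}
\bibitem{Feynman} R. P. Feynman, Int. J. Theor. Phys. {\bf 21}, 467 (1982).
\bibitem{Lloyd} S. Lloyd, Science {\bf 273}, 1073 (1996).
\bibitem{Wiebe} N. Wiebe, D. W. Berry, P. H{\o}yer, and B. C. Sanders, J. Phys. A {\bf 44}, 445308 (2011).
\bibitem{Poulin} D. Poulin, A. Qarry, R. Somma, and F. Verstraete, Phys. Rev. Lett. {\bf 106}, 170501 (2011).
\bibitem{LCU} D. W. Berry, A. M. Childs, R. Cleve, R. Kothari, and R. D. Somma, Phys. Rev. Lett. {\bf 114}, 090502 (2015).
\bibitem{KSB} M. Kieferov\'a, A. Scherer, and D. W. Berry, Phys. Rev. A {\bf 99}, 042314 (2019).
\bibitem{LowWiebe} G. H. Low and N. Wiebe, \emph{Hamiltonian simulation in the interaction picture}, arXiv:1805.00675.
\bibitem{L1} D. W. Berry, A. M. Childs, Y. Su, X. Wang, and N. Wiebe, Quantum {\bf 4}, 254 (2020).
\bibitem{CKH} Y.-H. Chen, A. Kalev, and I. Hen, \emph{Quantum algorithm for time-dependent Hamiltonian simulation by permutation expansion}, PRX Quantum {\bf 2}, 030342 (2021), arXiv:2103.15334.
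\bibitem{KalevHen} A. Kalev and I. Hen, \emph{A simple quantum simulation algorithm with near-optimal precision scaling}, arXiv:2412.10667.
\bibitem{Mizuta} K. Mizuta and K. Fujii, Quantum {\bf 7}, 962 (2023).
\bibitem{ZLA} C. Zhao, Y. Li, and D. An, \emph{Quantum simulation of slow analytic time-dependent Hamiltonians}, arXiv:2608.17653.
\bibitem{CGWZ} B. Chen, M. Gao, X. Wang, and S. Zhou, \emph{Time-dependent Hamiltonian simulation with optimal query complexity}, arXiv:2608.06094.
\bibitem{CGJLWZ} B. Chen, M. Gao, Z. Ji, T. Li, X. Wang, and S. Zhou, \emph{Gate-efficient implementation of the query-optimal time-dependent Hamiltonian simulation}, arXiv:2608.30629.
\bibitem{GaoJi} M. Gao and Z. Ji, \emph{Free-reflection quantum signal processing}, arXiv:2612.21570.
\bibitem{Compile} C. Zhang, X. Tan, R. Kothari, D. Gosset, and C. Gidney, \emph{Quantum circuit compilation with constant overhead}, arXiv:2609.39092.
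\bibitem{BJY} A. Belovs, S. Jeffery, and D. Yolcu, \emph{Taming quantum time complexity}, Quantum {\bf 8}, 1444 (2024).
\bibitem{AnLCU} D. An, D. Dong, C. Shao, Y. Zhang, and C. Zhao, \emph{Transducer-based linear combination of unitaries: theory and applications}, arXiv:2609.40073.
\bibitem{LowMQSP} G. H. Low, \emph{Multivariate quantum signal processing}, arXiv:2610.01125.
\bibitem{qHOP} D. An, D. Fang, and L. Lin, Quantum {\bf 6}, 690 (2022).
\bibitem{Giles} M. B. Giles, Oper. Res. {\bf 56}, 607 (2008).
\bibitem{PF} N. Pippenger and M. J. Fischer, J. ACM {\bf 26}, 361 (1979).
\bibitem{GS} B. Giles and P. Selinger, Phys. Rev. A {\bf 87}, 032332 (2013).
\bibitem{Bennett} C. H. Bennett, IBM J. Res. Dev. {\bf 17}, 525 (1973).
\bibitem{Selinger} P. Selinger, Quantum Inf. Comput. {\bf 15}, 159 (2015).
\bibitem{HHKL} J. Haah, M. B. Hastings, R. Kothari, and G. H. Low, \emph{Quantum algorithm for simulating real time evolution of lattice Hamiltonians}, arXiv:1801.03922.
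\bibitem{Shen} Z. Shen, Y. Wu, P. Yao, X. Yuan, and Y. Zhang, \emph{Toward an optimal quantum algorithm for geometrically local Hamiltonian simulation}, arXiv:2610.01839.
\bibitem{LowChuang} G. H. Low and I. L. Chuang, Quantum {\bf 3}, 163 (2019).
\bibitem{BACS} D. W. Berry, G. Ahokas, R. Cleve, and B. C. Sanders, Commun. Math. Phys. {\bf 270}, 359 (2007).
\bibitem{Luby} M. Luby, A. Sinclair, and D. Zuckerman, Inf. Process. Lett. {\bf 47}, 173 (1993).
\bibitem{Brent} R. P. Brent, J. ACM {\bf 23}, 242 (1976).
\end{thebibliography}

\end{document}
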